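# One square proves the Wirthmüller isomorphism of a geometric functor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanders proved that every geometric functor between rigidly-compactly generated tensor-triangulated categories satisfies Grothendieck–Neeman duality, and has a Wirthmüller isomorphism, after a finite colocalization of its target. Applied to inflation of equivariant spectra, this gives the Adams isomorphism. We give a short, complete proof of his theorem, with the same hypotheses and the same canonical maps. It rests on one commutative square, which is checked by transposing two morphisms and then used three times.

## 1. The theorem

Tensor-triangulated categories are assumed to be closed, with unit $\mathbf 1$ and internal hom $\mathsf{hom}$. Such a category $\mathcal C$ is *rigidly-compactly generated* if it is compactly generated and its subcategory $\mathcal C^c$ of compact objects consists exactly of the dualizable objects.

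Let $f^*\colon\mathcal D\to\mathcal C$ be a *geometric functor* between two such categories, that is, an exact, coproduct-preserving, strong symmetric monoidal functor. Let $\mathcal I\subseteq\mathcal C^c$ be a thick tensor-ideal, let $\mathcal B=\operatorname{Loc}(\mathcal I)$ be the localizing subcategory it generates, and let $\Gamma_!\colon\mathcal B\hookrightarrow\mathcal C$ be the inclusion.

Two standard facts set up the statement. They hold for every $f^*$ and every $\mathcal I$, and Sanders also takes them as background.

**Adjoints** [N, Theorems 4.1 and 5.1]. Suppose an exact, coproduct-preserving functor between compactly generated categories sends a set of compact generators to compact objects. Then it has a right adjoint, which again has a right adjoint. This gives
$$f^*\dashv f_*\dashv f^!\qquad\text{and}\qquad \Gamma_!\dashv\Gamma^*\dashv\Gamma_* .$$

**Projection formula** [BDS, Proposition 2.15]. Let $\varepsilon_a\colon f^*f_*a\to a$ be the counit. The map
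$$\pi_{d,a}\colon d\otimes f_*a\longrightarrow f_*(f^*d\otimes a)$$
adjoint to $\mathrm{id}_{f^*d}\otimes\varepsilon_a$ is an isomorphism for all $d\in\mathcal D$ and $a\in\mathcal C$.

Put $\omega=f^!\mathbf 1$, and let $t\colon f_*\omega\to\mathbf 1$ be the counit. Define
$$\psi_d\colon f^*d\otimes\omega\to f^!d \qquad\text{as the adjoint of}\qquad (\mathrm{id}_d\otimes t)\circ\pi_{d,\omega}^{-1}\colon f_*(f^*d\otimes\omega)\to d .$$
Let $\psi^{\mathrm{ad}}_d\colon f^*d\to\mathsf{hom}(\omega,f^!d)$ be the adjoint of $\psi_d$.

**Theorem** (Sanders [S, Theorem 2.9 and Remark 2.15]). *Suppose that $f_*(\mathcal I)\subseteq\mathcal D^c$. Then:*

**(a)** *The functor $\Gamma^*f^!\colon\mathcal D\to\mathcal B$ has a right adjoint.*

**(b)** *$\Gamma^*\psi\colon\Gamma^*(f^*(-)\otimes\omega)\to\Gamma^*f^!$ is an isomorphism.*

**(c)** *$\Gamma^*\psi^{\mathrm{ad}}\colon\Gamma^*f^*\to\Gamma^*\mathsf{hom}(\omega,f^!(-))$ is an isomorphism.*

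**(d)** *The functor $\Gamma^*f^*$ has a left adjoint $(f\circ\Gamma)_!$. The Wirthmüller map*
$$\varpi\colon f_*(\Gamma_!(-)\otimes\omega)\longrightarrow (f\circ\Gamma)_! ,$$
*obtained from $\Gamma^*\psi^{\mathrm{ad}}$ by passing to left adjoints, is an isomorphism.*

The version in Sanders's introduction [S, Theorem 1.4] is the case of the largest such ideal,
$$\mathcal I=\{x\in\mathcal C^c : f_*(x\otimes y)\in\mathcal D^c\text{ for all }y\in\mathcal C^c\}.$$

## 2. Earlier work and what is new

### Earlier proofs

The case $\mathcal I=\mathcal C^c$ is due to Balmer, Dell'Ambrogio and Sanders [BDS, Theorem 3.3]. They build on Neeman [N], to whom (a) and (b) go back, and on Fausk, Hu and May [FHM]. The general case is due to Sanders. His proof follows the method of [BDS] and has four steps.

1. Show that $\Gamma^*f^!$ preserves coproducts [S, Lemma 2.18].
2. Reduce (b) to compact objects of $\mathcal D$. For these, construct a chain of eight isomorphisms and identify its composite with the map induced by $\psi$ [S, Proposition 2.20].
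3. Construct a partial left adjoint of $\Gamma^*f^*$, deduce that $\Gamma^*f^*$ preserves products, and apply dual Brown representability [S, Lemma 2.23 and Proposition 2.25].
4. Identify $\varpi$, on compact objects, with another chain of isomorphisms [S, Proposition 2.31].

Each step contains a diagram chase that is left wholly or partly to the reader. The last is the main difficulty. Sanders calls it "a nightmarish diagram chase" and concludes "modulo the details we have only sketched".

I know of no other proof in this generality. Cnossen, Lenz and Linskens [CLL, Appendix B] recall the theorem in order to compare it with their own Adams isomorphism. Peirce and Williamson [PW] prove a different extension of Grothendieck duality, which restricts the objects of $\mathcal D$. Rossanigo [R] expresses Neeman's criterion, for $\infty$-categories, in terms of internal left adjoints.

### What is new

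The contribution is the proof. All four steps above are replaced by the square in Lemma 1, whose commutativity is verified in full. The square shows that (b) and (c) both follow from the perfectness of a single pairing
$$f_*(\omega\otimes c^\vee)\otimes f_*c\longrightarrow\mathbf 1\qquad(c\in\mathcal I),$$
with its two factors taken in the two possible orders. The same square proves that this pairing is perfect.

The canonical maps occur directly in the square, so there are no chains of isomorphisms to identify afterwards. We need no lemma on preservation of products or coproducts, no reduction to compact objects of $\mathcal D$, and no dual Brown representability. Beyond the setup of §1, the only result quoted is the textbook characterization of dual pairs in §3. The core of the proof, Proposition 2, uses neither triangulations nor compactness.

### Sources of the ideas

The isomorphism $f_*(\omega\otimes c^\vee)\cong(f_*c)^\vee$ is the familiar relative form of Serre duality; see [FHM] and [BDS]. It is reproved below. The compatibility of push-forward with dualities is studied in [CH].

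The idea of obtaining two duality statements from one symmetric duality datum appears in the theory of locally acyclic, or suave, objects [LZ], [Sch], [HM]. That theory uses fibre products and base change in a six-functor formalism, which a bare tensor-triangulated functor does not provide.

## 3. Pairings

We suppress associativity and unit isomorphisms, as well as the structure isomorphisms $f^*\mathbf 1\cong\mathbf 1$ and $f^*(d\otimes e)\cong f^*d\otimes f^*e$. Symmetry isomorphisms are written $\sigma$.

A *pairing* in a symmetric monoidal category is a map $\mu\colon a\otimes b\to w$. Its *flip* is $\mu\circ\sigma\colon b\otimes a\to w$. For any objects $p$ and $q$, *contraction* with $\mu$ is the function
$$\mu^\sharp_{p,q}\colon\operatorname{Hom}(p,\,q\otimes a)\to\operatorname{Hom}(p\otimes b,\,q\otimes w),\qquad s\mapsto(\mathrm{id}_q\otimes\mu)\circ(s\otimes\mathrm{id}_b).$$

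Call a pairing $\beta\colon a\otimes b\to\mathbf 1$ *perfect* if every $\beta^\sharp_{p,q}$ is bijective. Equivalently, there is a map $\eta\colon\mathbf 1\to b\otimes a$ satisfying the two zigzag identities
$$(\mathrm{id}_b\otimes\beta)(\eta\otimes\mathrm{id}_b)=\mathrm{id}_b,\qquad(\beta\otimes\mathrm{id}_a)(\mathrm{id}_a\otimes\eta)=\mathrm{id}_a .$$
An object $b$ is dualizable exactly when it admits a perfect pairing $\mathrm{ev}\colon b^\vee\otimes b\to\mathbf 1$. For these standard equivalences see [DP, §1] or [LMS, §III.1]. They have two immediate consequences.

**(P1)** *If $b$ is dualizable and $\beta^\sharp_{p,\mathbf 1}$ is bijective for all $p$, then $\beta$ is perfect.* Indeed, $(a,\beta)$ and $(b^\vee,\mathrm{ev})$ both represent $\operatorname{Hom}(-\otimes b,\mathbf 1)$, so they are isomorphic.

**(P2)** *The flip of a perfect pairing is perfect.* Indeed, flipping both $\beta$ and $\eta$ exchanges the two zigzag identities.

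## 4. The square

In this section $\mathcal C$ and $\mathcal D$ can be any symmetric monoidal categories. We assume only that $f^*$ is strong symmetric monoidal, that there are adjunctions $f^*\dashv f_*\dashv f^!$, and that $\pi$ is invertible.

For $v\colon e\to f_*a$, write $\overline v=\varepsilon_a\circ f^*v\colon f^*e\to a$ for its transpose. Naturality of transposition and the definition of $\pi$ say that
$$\overline{f_*g\circ v\circ h}=g\circ\overline v\circ f^*h,\qquad \overline{\pi_{d,a}}=\mathrm{id}\otimes\varepsilon_a . \tag{1}$$
In particular, $\pi_{\mathbf 1,a}$ is the identity.

For $x\in\mathcal C$ and $d\in\mathcal D$, define
$$
\begin{aligned}
T_{x,d}&\colon\mathcal C(x,f^*d\otimes\omega)\to\mathcal D(f_*x,d), & T_{x,d}(u)&=(\mathrm{id}_d\otimes t)\circ\pi_{d,\omega}^{-1}\circ f_*u,\\
W_{x,d}&\colon\mathcal C(x,f^*d)\to\mathcal D(f_*(x\otimes\omega),d), & W_{x,d}(u)&=T_{x\otimes\omega,\,d}(u\otimes\mathrm{id}_\omega).
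\end{aligned}
$$
In the setting of §1, these are the maps induced by $\psi_d$ and $\psi_d^{\mathrm{ad}}$. The map $T_{x,\mathbf 1}$ is bijective for every $x$, because it is the adjunction bijection $u\mapsto t\circ f_*u$.

Given a pairing $\mu\colon a\otimes b\to\omega$, define $m\colon f_*a\otimes f_*b\to f_*\omega$ by
$$\overline m=\mu\circ(\varepsilon_a\otimes\varepsilon_b).$$
The *push-forward* of $\mu$ is the pairing
$$\beta=t\circ m\colon f_*a\otimes f_*b\to\mathbf 1 .$$
This construction is natural in $a$ and $b$, because $\varepsilon$ is natural. It also **commutes with flips**: since $f^*$ is symmetric,
$$\overline{m\circ\sigma}=\mu\circ(\varepsilon_a\otimes\varepsilon_b)\circ\sigma=(\mu\circ\sigma)\circ(\varepsilon_b\otimes\varepsilon_a).$$

**Lemma 1.** *Let $\mu\colon a\otimes b\to\omega$ be any pairing, with push-forward $\beta$. For all $d,e\in\mathcal D$, the following square commutes and its left side is bijective.*
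$$
\begin{array}{ccc}
\mathcal D(e,\ d\otimes f_*a) & \xrightarrow{\qquad\beta^\sharp_{e,d}\qquad} & \mathcal D(e\otimes f_*b,\ d)\\[6pt]
{\scriptstyle s\,\mapsto\,\overline{\pi_{d,a}\circ s}}\ \Big\downarrow & & \Big\uparrow\ {\scriptstyle u\,\mapsto\,T(u)\circ\pi_{e,b}}\\[6pt]
\mathcal C(f^*e,\ f^*d\otimes a) & \xrightarrow{\quad\ \mu^\sharp_{f^*e,f^*d}\ \quad} & \mathcal C(f^*e\otimes b,\ f^*d\otimes\omega)
\end{array}
$$

*Proof.* The left side is bijective because $\pi$ is invertible and transposition is bijective. By (1), the image of $s\colon e\to d\otimes f_*a$ in the lower right corner is
$$u=(\mathrm{id}\otimes\mu)\circ(\mathrm{id}\otimes\varepsilon_a\otimes\mathrm{id}_b)\circ(f^*s\otimes\mathrm{id}_b).$$
We claim that
$$f_*u\circ\pi_{e,b}=\pi_{d,\omega}\circ(\mathrm{id}_d\otimes m)\circ(s\otimes\mathrm{id}_{f_*b}). \tag{2}$$
By (1), the two sides have transposes $u\circ(\mathrm{id}\otimes\varepsilon_b)$ and $(\mathrm{id}\otimes\overline m)\circ(f^*s\otimes\mathrm{id})$. By the formulas for $u$ and $\overline m$, both equal
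$$(\mathrm{id}\otimes\mu)\circ(\mathrm{id}\otimes\varepsilon_a\otimes\varepsilon_b)\circ(f^*s\otimes\mathrm{id}).$$
This proves (2). Composing (2) with $(\mathrm{id}_d\otimes t)\circ\pi_{d,\omega}^{-1}$ gives $T(u)\circ\pi_{e,b}=\beta^\sharp(s)$. ∎

**Proposition 2.** *Suppose that $c\in\mathcal C$ and $f_*c\in\mathcal D$ are dualizable. Then $T_{c,d}$ and $W_{c^\vee,d}$ are bijective for every $d\in\mathcal D$.*

*Proof.* Consider the pairing
$$\mu=\mathrm{id}_\omega\otimes\mathrm{ev}\colon(\omega\otimes c^\vee)\otimes c\to\omega,$$
with push-forward $\beta\colon f_*(\omega\otimes c^\vee)\otimes f_*c\to\mathbf 1$. We have $\mu^\sharp_{p,q}=\mathrm{ev}^\sharp_{p,\,q\otimes\omega}$. So in the square for $\mu$, the bottom is always bijective, as is the left side.

*First use: take $d=\mathbf 1$.* The right side is bijective, because $T_{f^*e\otimes c,\,\mathbf 1}$ is bijective and $\pi$ is invertible. Hence the top, $\beta^\sharp_{e,\mathbf 1}$, is bijective for all $e$. Since $f_*c$ is dualizable, (P1) shows that $\beta$ is perfect.

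*Second use: take $e=\mathbf 1$ and any $d$.* The top is now known to be bijective. Hence so is the right side, which is $T_{c,d}$.

*Third use: flip.* Let $\mathrm{ev}'\colon c\otimes c^\vee\to\mathbf 1$ be the flip of $\mathrm{ev}$. After identifying $\omega\otimes c^\vee$ with $c^\vee\otimes\omega$ by the symmetry, the flip of $\mu$ is
$$\nu=\mathrm{ev}'\otimes\mathrm{id}_\omega\colon c\otimes(c^\vee\otimes\omega)\to\omega .$$
Its push-forward is the flip of $\beta$, which is perfect by (P2). The square for $\nu$, with $e=\mathbf 1$, therefore shows that
$$T_{c^\vee\otimes\omega,\,d}\circ\nu^\sharp\colon\ \mathcal C(\mathbf 1,f^*d\otimes c)\longrightarrow\mathcal D(f_*(c^\vee\otimes\omega),d)$$
is bijective. By the definition of contraction, $\nu^\sharp(s)=(\mathrm{ev}')^\sharp(s)\otimes\mathrm{id}_\omega$. So this bijection is $W_{c^\vee,d}\circ(\mathrm{ev}')^\sharp$. Since $(\mathrm{ev}')^\sharp$ is bijective by (P2), so is $W_{c^\vee,d}$. ∎

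## 5. Proof of the theorem

Return to the setting of §1, and fix $d\in\mathcal D$. For every $x\in\mathcal C$ there are adjunction bijections
$$\mathcal C(x,f^!d)\cong\mathcal D(f_*x,d),\qquad\mathcal C(x,\mathsf{hom}(\omega,f^!d))\cong\mathcal D(f_*(x\otimes\omega),d).$$
By the definitions of $\psi$ and $\psi^{\mathrm{ad}}$, they turn $\mathcal C(x,\psi_d)$ into $T_{x,d}$ and $\mathcal C(x,\psi_d^{\mathrm{ad}})$ into $W_{x,d}$.

**Parts (b) and (c).** Let $x\in\mathcal I$. A zigzag identity exhibits $x^\vee$ as a retract of $x^\vee\otimes x\otimes x^\vee$, so $x^\vee\in\mathcal I$. Thus $f_*x$ and $f_*(x^\vee)$ are compact, hence dualizable. Proposition 2, applied to $c=x$ and to $c=x^\vee$, shows that $T_{x,d}$ and $W_{x,d}$ are bijective.

Now let $\phi$ be either $\psi_d$ or $\psi_d^{\mathrm{ad}}$. Consider the objects $x$ such that $\mathcal C(\Sigma^nx,\phi)$ is bijective for all $n\in\mathbb Z$. Equivalently, $\mathcal C(\Sigma^nx,\operatorname{cone}\phi)=0$ for all $n$. These objects form a localizing subcategory. We have just seen that it contains $\mathcal I$, so it contains $\mathcal B$.

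By the adjunction $\Gamma_!\dashv\Gamma^*$, the map $\mathcal B(x,\Gamma^*\phi)$ is therefore bijective for all $x\in\mathcal B$. By Yoneda's lemma, $\Gamma^*\phi$ is an isomorphism.

**Part (a).** By (b), $\Gamma^*f^!$ is isomorphic to $\Gamma^*(f^*(-)\otimes\omega)$. This is a composite of three left adjoints, and its right adjoint is $f_*\mathsf{hom}(\omega,\Gamma_*(-))$.

**Part (d).** By (c), $\Gamma^*f^*$ is isomorphic to $\Gamma^*\mathsf{hom}(\omega,f^!(-))$. This is a composite of three right adjoints, and its left adjoint is $f_*(\Gamma_!(-)\otimes\omega)$. So $(f\circ\Gamma)_!$ exists. The map $\varpi$ is an isomorphism because it is induced on left adjoints by the isomorphism $\Gamma^*\psi^{\mathrm{ad}}$. ∎

## 6. Two remarks

**The explicit Wirthmüller map.** Write $L=(f\circ\Gamma)_!$. For $x\in\mathcal B$, let $u_x\colon x\to f^*Lx$ be the map in $\mathcal C$ corresponding to the unit $x\to\Gamma^*f^*Lx$. By definition, $\varpi_x$ is the image of $\mathrm{id}_{Lx}$ under
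$$\mathcal D(Lx,Lx)\cong\mathcal C(x,f^*Lx)\xrightarrow{\ W\ }\mathcal D(f_*(x\otimes\omega),Lx).$$
Hence
$$\varpi_x=(\mathrm{id}\otimes t)\circ\pi^{-1}\circ f_*(u_x\otimes\mathrm{id}_\omega).$$
This is exactly the composite displayed in [S, Remark 2.29]. In particular, Sanders's application to the Adams isomorphism [S, §3] is unchanged.

**The hypotheses actually used.** Let $f^*$ be as in §4, with $\mathcal C$ closed and triangulated with coproducts. Let $\mathcal I$ be any class of dualizable objects that is closed under shifts and duals and is sent by $f_*$ to dualizable objects. The proof in §5 gives (b), (c) and (d) whenever the inclusion of $\operatorname{Loc}(\mathcal I)$ has a right adjoint $\Gamma^*$. It gives (a) whenever $\Gamma^*$ also has a right adjoint.

Sanders [S, §8] raises the problem of going beyond rigidly-compactly generated categories, for example to categories whose unit is not compact. In such a setting the adjoints and the projection formula must be established separately. Once they are, the theorem holds in the form just stated.
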